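\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\eps}{\varepsilon}

\title{A $1/4$ Prophet Inequality for Subadditive Buyers in Unknown Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online combinatorial allocation to buyers with independent subadditive valuations. The best known competitive ratio is $1/4$, but the algorithm that attains it must be told the arrival order in advance. Without this information, the best known ratio is the $1/6$ of Correa and Cristi. We remove this gap: for every instance, one randomized algorithm earns $1/4$ of the ex-ante optimum in every arrival order. In particular, the ratio for the prophet secretary problem with subadditive buyers improves from $1/6$ to $1/4$. The algorithm plays one of two unequal roles, \emph{leader} or \emph{follower}, and the follower limits its scores by a \emph{forecast} of the leader's behavior. The scores then contract in a Euclidean norm that does not depend on the order. This also gives a short proof of the known-order bound.
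\end{abstract}

\section{Introduction, Related Work, and Contributions.}

A prophet inequality compares a decision maker who sees random inputs one at a time with a prophet who sees them all at once. For selling a single item, the optimal ratio is $1/2$ \cite{KS77}. A fixed threshold attains it \cite{SC84}, so the seller does not need to know who will come next.

In the combinatorial version, a seller has $m$ items and faces $n$ buyers. Buyer $i$ has a valuation $v_i:2^{[m]}\to\mathbb{R}_{\ge0}$, drawn independently from a known distribution. Valuations are monotone, vanish on the empty set, and are \emph{subadditive}: $v_i(S\cup T)\le v_i(S)+v_i(T)$. When a buyer arrives, the seller learns her identity and valuation and irrevocably gives her a set $\ALG_i$ of unsold items. The welfare is $\ALG=\sum_i v_i(\ALG_i)$, and $\OPT$ is the welfare of the best allocation in hindsight. An algorithm is \emph{$c$-competitive} if $\E[\ALG]\ge c\,\E[\OPT]$. There are three natural ways to specify what the seller knows about the order.

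\begin{problem}
\textsc{Known-Order}: An adversary fixes the order and announces it before the first arrival.
\end{problem}

\begin{problem}
\textsc{Stochastic-Order}: The order is drawn from a known distribution $\mu$, independently of the valuations, and is revealed one buyer at a time. Uniform $\mu$ gives the \textsc{Prophet-Secretary} problem.
\end{problem}

\begin{problem}
\textsc{Unknown-Order}: An adversary who knows the distributions and the algorithm fixes the order, and it is revealed one buyer at a time. The adversary sees neither the realized valuations nor the algorithm's coins.
\end{problem}

A guarantee for \textsc{Unknown-Order} implies the same guarantee for the other two problems.

\paragraph{Unknown order.} Feldman, Gravin, and Lucier \cite{FGL15} showed that static item prices are $1/2$-competitive in every order for XOS valuations, a subclass of subadditive valuations. For subadditive valuations their ratio is $\Omega(1/\log m)$, which D\"utting, Kesselheim, and Lucier \cite{DKL20} improved to $\Omega(1/\log\log m)$. Correa and Cristi \cite{CC23} obtained the first constant, $1/6$, with an algorithm that does not use the order. MacRury, Neogi, Pashkovich, Singla, Sundaram, and Swamy \cite{MNP26} achieved $1/6-\eps$ in polynomial time, and $11/60-\eps$ for identically distributed buyers.

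\paragraph{Known order.} Kroll, MacRury, Reiffenh\"auser, and Sundaram \cite{KMRS26} recently reached $1/4$, and $1/4-\eps$ in polynomial time. Theirs is the work closest to ours. In their algorithm, each buyer draws scores from a distribution that depends on her predecessors. The thresholds, which are set before the first arrival, are sampled from these same distributions. The algorithm therefore needs the entire order at the start.

\paragraph{Random order.} For XOS valuations, a random order raises the ratio to $1-1/e$ \cite{EHKS18}. For subadditive buyers with different distributions, we know of no bound above $1/6$ unless the random order is revealed in advance.

\paragraph{Impossibility.} Cristi and Zhang \cite{CZ26} proved that $1/2$ is unattainable for subadditive buyers, even in a known order, and announced an upper bound below $4/9$. An upper bound of about $0.460$ is proved in \cite{KMRS26}.

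\subsection*{Contributions}

We show that the improvement from $1/6$ to $1/4$ needs no advance knowledge of the order. Our benchmark is the ex-ante configuration optimum $\LP\ge\E[\OPT]$, recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Proof in Section~\ref{sec:main}]\label{thm:unknown}
For every instance with independent subadditive valuations, there is a randomized algorithm for \textsc{Unknown-Order} with $\E[\ALG]\ge\LP/4$ in every arrival order.
\end{theorem}

The theorem follows by minimax from an explicit algorithm for \textsc{Stochastic-Order}, which has a guarantee for each buyer separately.

\begin{theorem}[Proof in Section~\ref{sec:main}]\label{thm:stochastic}
For every distribution $\mu$ over orders and every $\eps\in(0,1)$, the algorithm of Section~\ref{sec:alg} gives each buyer, in expectation, at least a $(1-\eps)^2/4$ fraction of her contribution to $\LP$.
\end{theorem}

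\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Problem & Known ratio & This paper\\
\midrule
\textsc{Unknown-Order} & $1/6$ \cite{CC23} & $1/4$\\
\textsc{Prophet-Secretary} & $1/6$ \cite{CC23} & $1/4$\\
\textsc{Known-Order} & $1/4$ \cite{KMRS26} & $1/4$ (new proof)\\
\bottomrule
\end{tabular}
\caption{Competitive ratios for subadditive buyers.}
\end{table}

\begin{remark}
We do not determine the optimal ratio in any of the three problems. The algorithm of Theorem~\ref{thm:unknown} comes from the minimax theorem, and we make no claim about its running time. We also do not treat adversaries who choose the order after seeing realizations.
\end{remark}

\subsection*{Outline of the argument.}

We build on three earlier ideas. Correa and Cristi \cite{CC23} let buyers attach random \emph{scores} to items. They compare these with the scores of a simulated population, and analyze a run together with its mirror image, in which the real and simulated populations are exchanged. MacRury et al.\ \cite{MNP26} generate the scores recursively on tentative bundles. Kroll et al.\ \cite{KMRS26} give a mirrored pair of runs an \emph{effective threshold} $\Theta$ and let a buyer's score be a fresh copy of $1+\Theta$. Two independent pairs then cover her tentative bundle with four runs, and subadditivity gives $1/4$.

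The difficulty is to keep the scores from growing without bound, since a high score raises $\Theta$ and so produces further high scores. The following count is informal and is not used in the proofs. If scores must be fixed before the order is known, a typical buyer has half of the population before her in each of the two mirrored runs. These predecessors alone give a reproduction rate of one, and the simulated future buyers push it above one.

Our new ingredient is to make the two mirrored runs unequal. The leader sells whenever it can. The follower uses a high score only if the leader may already have sold the item, or if a forecast says that the leader would refuse that score. Other high scores are capped, and the leader can verify the cap once the buyer has passed. This lowers the reproduction rate enough to prove a contraction for every order, in one common norm. Hence the contraction survives averaging over orders.

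\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:warmup} introduces the two roles on a single item with fixed inputs. Section~\ref{sec:alg} gives the algorithm and the four-run cover. Section~\ref{sec:tail} proves the contraction, and Section~\ref{sec:main} proves the theorems. Section~\ref{sec:conclusion} lists open questions.

\section{Notation, assumptions, and existing results.}\label{sec:prelim}

\paragraph{Notation.} Maxima and minima of vectors in $\mathbb{Z}^m$ are taken coordinatewise. The indicator vector of $X\subseteq[m]$ is $\mathbf 1_X$, the all-ones vector is $\mathbf 1$, and $\odot$ is the coordinatewise product. An empty maximum is $0$ and an empty product is $1$.

\begin{assumption}
As in \cite{KMRS26}, every valuation distribution has finite support.
\end{assumption}

\paragraph{The ex-ante benchmark.} A \emph{bundle rule} for buyer $i$ maps her valuation to a random set $X_i\subseteq[m]$, her \emph{tentative bundle}. The rules of different buyers use independent randomness. Write $x_{ij}=\PP[j\in X_i]$. The ex-ante configuration optimum is
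\[
\LP=\max\Big\{\sum_i\E[v_i(X_i)]\ :\ \sum_i x_{ij}\le1\text{ for every item }j\Big\}.
\]
We have $\LP\ge\E[\OPT]$: let $X_i$ be the bundle of $i$ in an optimal allocation after all other valuations have been resampled.

Fix optimal rules, and let $\LP_i$ be the contribution of buyer $i$. Fix $\eps\in(0,1)$ and replace each tentative bundle by $\emptyset$, independently, with probability $\eps$. From now on $X_i$ and $x_{ij}$ refer to the modified rules, so
\begin{equation}\label{eq:load}
\E[v_i(X_i)]=(1-\eps)\LP_i,\qquad\sum_i x_{ij}\le1-\eps .
\end{equation}

The only outside result that our proofs use is von Neumann's minimax theorem for finite zero-sum games.

\section{Warmup: One Item, Two Runs.}\label{sec:warmup}

This section is deterministic. There is one item, and buyers are numbered $1,\dots,n$ by arrival. Each position $k$ carries three nonnegative integers: a leader's score $a_k$, a follower's score $d_k$, and a forecast $f_k$. The \emph{capped score} at position $k$ is
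\begin{equation}\label{eq:cap}
\hat d_k=\begin{cases}d_k&\text{if }a_l>0\text{ for some }l<k,\\ \min(d_k,f_k)&\text{otherwise.}\end{cases}
\end{equation}

\paragraph{The leader.} This rule is given all the $d_k$ and $f_k$ as \emph{simulated data}, and observes the $a_k$ online. It sells to the first $k$ with
\[
a_k>T_k:=\max(\hat d_1,\dots,\hat d_{k-1},\,d_k,\dots,d_n).
\]
It can compute $T_k$ on time, since $\hat d_l$ depends only on scores $a_{l'}$ with $l'<l$. As $\hat d_l\le d_l$, we have $T_1\ge T_2\ge\dots\ge T_n$.

\paragraph{The follower.} This rule is given all the $a_k$ as simulated data, and observes the pairs $(d_k,f_k)$ online. It sells to the first $k$ with
\[
\hat d_k>T':=\max(a_1,\dots,a_n).
\]

Fix a position $i$ and put
\[
r=\max_{k<i}a_k,\qquad r'=\max_{k<i}\hat d_k,\qquad F=\max_{k\ge i}d_k,\qquad F'=\max_{k\ge i}a_k .
\]
Thus $T_i=\max(r',F)$ and $T'=\max(r,F')$. Call the leader \emph{open} if $r\le T_i$, and the follower \emph{open} if $r'\le T'$. An open rule has not sold the item before position $i$. For the leader this uses $T_k\ge T_i$ for $k<i$. Moreover,
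\begin{equation}\label{eq:open}
r\le r'\ \Longrightarrow\ \text{the leader is open},\qquad
r'\le r\ \Longrightarrow\ \text{the follower is open}.
\end{equation}
In particular, at least one rule is open. The next definition adapts the effective threshold of \cite{KMRS26} to our two rules.

\begin{definition}
The \emph{effective threshold} $\Theta_i$ is the smallest threshold among the open rules, where the leader's threshold is $T_i$ and the follower's is $T'$.
\end{definition}

\begin{lemma}\label{lem:mirror}
Let $b>\Theta_i$. Keep the simulated data of both rules and their online inputs before position $i$. At position $i$, show the leader the score $b$, and show the follower the score $b$ with forecast $F$. Then at least one of the two rules sells to $i$.
\end{lemma}

\begin{proof}
If the leader is open and $T_i<b$, then it sells to $i$. Otherwise the follower is open and $T'<b$, so $r'\le T'<b$.

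Suppose that $r=0$ and $F<b$. Then the leader is open and $T_i=\max(r',F)<b$, which is the case already treated. Hence $r>0$ or $F\ge b$. By \eqref{eq:cap}, the capped score at position $i$ is then $b$ itself, and the follower sells to $i$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $h\ge1$. If every input $a_k,d_k,f_k$ is replaced by its minimum with $h$, then $\Theta_i$ is replaced by $\min(\Theta_i,h)$.
\end{lemma}

\begin{proof}
Truncation does not change which $a_l$ are positive. So each of $\hat d_k,r,r',T_i,T'$ is replaced by its minimum with $h$. Hence, for any $t<h$, a rule is open with threshold $t$ before truncation if and only if it is open with threshold $t$ after truncation. All truncated thresholds are at most $h$, and the claim follows.
\end{proof}

\section{The Algorithm and the Four-Run Cover.}\label{sec:alg}

Fix the distribution $\mu$ over orders. Write $k\prec l$ if buyer $k$ precedes buyer $l$ in the order under consideration.

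\subsection{Scores}

A \emph{score system} specifies, for each buyer $k$, the law of a vector $W_k$ of $m$ positive integers. A \emph{score vector} of buyer $k$ is $W_k\odot\mathbf 1_{X_k}$, where $W_k$ is independent of $(v_k,X_k)$. A \emph{profile} consists of one independent score vector for each buyer. These laws do not depend on the realized order.

\begin{definition}[Mirror experiment]\label{def:exp}
Given a score system, draw independently an order $\pi\sim\mu$, profiles $(a_k)_k$ and $(d_k)_k$, and a further profile $(c_{k,l})_l$ for each buyer $k$. Set $f_k=\max_{l\succeq k}c_{k,l}$. For a buyer $i$, let $\Theta_i\in\mathbb Z_{\ge0}^m$ be the vector of effective thresholds at her position in $\pi$, computed item by item as in Section~\ref{sec:warmup}.
\end{definition}

We define score systems $W^{(1)},W^{(2)},\dots$ recursively. Let $W_i^{(1)}=\mathbf 1$. Let $\Theta_i^{(h)}$ be the outcome of the mirror experiment for $W^{(h)}$, and let $W_i^{(h+1)}$ have the law of $\mathbf 1+\Theta_i^{(h)}$. The entries of $W^{(h)}$ lie in $\{1,\dots,h\}$.

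\begin{lemma}\label{lem:fixed}
For every $h\ge1$ and every buyer $i$, the vector $\min(h\mathbf 1,\mathbf 1+\Theta_i^{(h)})$ has the law of $W_i^{(h)}$.
\end{lemma}

\begin{proof}
The claim is clear for $h=1$. If it holds for $h$, then truncating the system $W^{(h+1)}$ at $h$ gives the system $W^{(h)}$. By Lemma~\ref{lem:trunc}, $\min(h\mathbf 1,\Theta_i^{(h+1)})$ then has the law of $\Theta_i^{(h)}$. Adding $\mathbf 1$ gives the claim for $h+1$.
\end{proof}

From now on we use $W=W^{(N)}$ and $\Theta=\Theta^{(N)}$, where $N$ is chosen in Section~\ref{sec:main}.

\subsection{The algorithm}

Toss one fair coin, which fixes the role for all items. In both roles, an arriving buyer $i$ draws $X_i$ from her bundle rule and a fresh $W_i$. Her score vector is $b_i=W_i\odot\mathbf 1_{X_i}$.

\begin{itemize}
\item \textbf{Leader.} At the start, simulate a profile $(d_k)_k$ and a profile $(c_{k,l})_l$ for every buyer $k$. When $i$ arrives, set $a_i=b_i$ and $f_i=\max_{l\succeq i}c_{i,l}$. Apply the leader's rule to each item.
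\item \textbf{Follower.} At the start, simulate a profile $(a_k)_k$. When $i$ arrives, simulate a fresh profile $(c_{i,l})_l$, and set $d_i=b_i$ and $f_i=\max_{l\succeq i}c_{i,l}$. Apply the follower's rule to each item.
\end{itemize}

When $i$ arrives, both rules need only the order of her predecessors and the \emph{set} $\{l:l\succeq i\}$ of remaining buyers. So the algorithm never uses the future order. Each item is sold at most once, and $\ALG_i\subseteq X_i$.

\subsection{The cover}

The following is the covering argument of \cite{KMRS26}, applied to two leaders and two followers.

\begin{lemma}\label{lem:cover}
For every buyer $i$,
\[
\E[v_i(\ALG_i)]\ge\frac14\,\PP\big[\Theta_{ij}<N\text{ for all }j\big]\cdot\E[v_i(X_i)].
\]
\end{lemma}

\begin{proof}
Condition on $(v_i,X_i)=(v,X)$. Perform two independent mirror experiments, with outcomes $\Theta_i$ and $\Theta_i^*$. Put
\[
b=\min(N\mathbf 1,\mathbf 1+\Theta_i^*)\odot\mathbf 1_X,\qquad
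b^*=\min(N\mathbf 1,\mathbf 1+\Theta_i)\odot\mathbf 1_X .
\]
From the first experiment we build two runs up to the arrival of $i$. Both use its order $\pi$.
\begin{itemize}
\item In the leader run, the simulated data are $(d_k)_k$ and $(c_{k,l})_{k,l}$. Each $k\prec i$ has real score $a_k$, and $i$ has score $b$.
\item In the follower run, the simulated data are $(a_k)_k$. Each $k\prec i$ has real score $d_k$ and forecast $f_k$. Buyer $i$ has score $b$ and forecast $\max_{l\succeq i}d_l$.
\end{itemize}
Each run has the law of the algorithm in that role, conditioned on $(v_i,X_i)=(v,X)$. Indeed, $b$ has the correct law by Lemma~\ref{lem:fixed}, and it is independent of the first experiment. Given $\pi$, the real scores of the predecessors are independent of the simulated data in each run. Finally, the vectors $d_l$ with $l\succeq i$ appear nowhere else in the follower run, so they form a fresh forecast for $i$.

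Build two more runs in the same way from the second experiment and $b^*$. Let $S_1,\dots,S_4$ be the bundles that $i$ receives in the four runs.

Suppose that $\Theta_{ij}<N$ for all $j$, and let $j\in X$. If $\Theta_{ij}\le\Theta^*_{ij}$, then $b_j>\Theta_{ij}$, and Lemma~\ref{lem:mirror} gives $j\in S_1\cup S_2$. Otherwise $b_j^*>\Theta^*_{ij}$, and the same lemma gives $j\in S_3\cup S_4$. So the four bundles cover $X$, and $\sum_{t=1}^4v(S_t)\ge v(X)$ by subadditivity.

The algorithm takes each role with probability $1/2$, so the expectation of $\sum_tv(S_t)$ is four times the conditional expectation of $v(\ALG_i)$. Averaging over $(v,X)$ completes the proof.
\end{proof}

\section{Scores Contract in Every Order.}\label{sec:tail}

It remains to show that scores rarely reach $N$. Fix an item $j$ and drop it from the notation. Buyers with $x_i=0$ always have score $0$. They affect no other buyer's effective threshold, and we omit them from all sums.

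Fix a level $1\le h<N$. Call a score \emph{high} if it is at least $h$, and \emph{low} otherwise. Let $q_i$ be the probability that a score of buyer $i$ is high, so $q_i\le x_i<1$. Put
\[
Q=\sum_iq_i,\qquad\Phi=\sum_i\frac{q_i^2}{x_i}.
\]
None of these quantities depends on the realized order. Now condition the mirror experiment on its order $\pi$, and number the buyers $1,\dots,n$ accordingly. Define
\[
\alpha_i=\prod_{k<i}(1-q_k),\qquad\beta_i=\prod_{k>i}(1-q_k),\qquad s=\prod_k(1-q_k),\qquad\nu_i=\prod_{k<i}\frac{1-x_k}{1-q_k}.
\]
We will use the identities
\begin{equation}\label{eq:tele}
\sum_{l\ge i}q_l\alpha_l=\alpha_i-s,\qquad\sum_eq_e\beta_e=1-s,\qquad\alpha_{e+1}\beta_e=s .
\end{equation}
The first two are telescoping sums.

\begin{lemma}\label{lem:one}
For every buyer $i$,
\[
\PP[\Theta_i<h\mid\pi]\ \ge\ s\alpha_i+s(\alpha_i-s)\nu_i^2+s\alpha_i\sum_{e<i}q_e\nu_e\beta_e .
\]
\end{lemma}

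\begin{proof}
Let the \emph{past} be the variables $a_k,d_k,f_k$ with $k<i$. It determines $r$ and $r'$. The variables $F$ and $F'$ are independent of each other and of the past, and each is low with probability $t=s/\alpha_i$.

Suppose that $r$ and $r'$ are both low. By \eqref{eq:open}, the past singles out a rule that is certainly open. The threshold of that rule is low as soon as one specified variable among $F,F'$ is low. So $\Theta_i<h$ with conditional probability at least $t$.

If $a_k=d_k=0$ for all $k<i$, then both rules are open, and the conditional probability is $1-(1-t)^2=t+t(1-t)$. Such a past has probability $\prod_{k<i}(1-x_k)^2=\alpha_i^2\nu_i^2$. Therefore
\begin{equation}\label{eq:split}
\PP[\Theta_i<h\mid\pi]\ge t\,\PP[r<h,\ r'<h\mid\pi]+t(1-t)\alpha_i^2\nu_i^2 .
\end{equation}

We list disjoint events on which $r$ and $r'$ are both low. The first is that all $a_k,d_k$ with $k<i$ are low. It has probability $\alpha_i^2$. Next, for each $e<i$, consider the intersection of three independent events:
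\begin{enumerate}
\item $a_k=0$ for $k<e$, and $a_k$ is low for $e\le k<i$. This has probability $\nu_e\alpha_i$.
\item $d_e$ is the only high score among $d_1,\dots,d_{i-1}$. This has probability $q_e\alpha_i/(1-q_e)$.
\item $f_e$ is low. This has probability $s/\alpha_e=(1-q_e)\beta_e$.
\end{enumerate}
On this intersection, \eqref{eq:cap} gives $\hat d_e\le f_e<h$, so $r$ and $r'$ are low. Hence
\[
\PP[r<h,\ r'<h\mid\pi]\ge\alpha_i^2\Big(1+\sum_{e<i}q_e\nu_e\beta_e\Big).
\]
Substitute this into \eqref{eq:split}, using $t\alpha_i^2=s\alpha_i$ and $t(1-t)\alpha_i^2=s(\alpha_i-s)$.
\end{proof}

The last term in Lemma~\ref{lem:one} is the gain from capping. To sum the bound over buyers, let
\[
u_e=\sum_{k<e}x_k,\qquad g(u)=1-(1-u)-(1-u)^2=3u-u^2-1,\qquad g_e=g(u_e).
\]
The function $g$ increases from $-1$ to $1$ on $[0,1]$.

\begin{lemma}\label{lem:sum}
There is $\gamma\in[0,1]$, possibly depending on $\pi$, such that
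\[
\sum_iq_i\,\PP[\Theta_i\ge h\mid\pi]\le Q^2+\gamma\sum_{e<l}q_eq_lg_e .
\]
\end{lemma}

\begin{proof}
Take complements in Lemma~\ref{lem:one}, multiply by $q_i$, and sum. By \eqref{eq:tele}, $\sum_iq_i\alpha_i=1-s$ and $\alpha_e-s\ge\sum_{l>e}q_l\alpha_l$. Thus
\[
\sum_iq_i\,\PP[\Theta_i\ge h\mid\pi]\le Q-s(1-s)-s\sum_{e<l}q_eq_l\alpha_l\,(\nu_e^2+\nu_e\beta_e).
\]
We have $\nu_e\ge\prod_{k<e}(1-x_k)\ge1-u_e$, and so
\[
\nu_e^2+\nu_e\beta_e\ge(1-u_e)^2+(1-u_e)-(1-\beta_e)=\beta_e-g_e .
\]
Consequently,
\begin{equation}\label{eq:two}
\sum_iq_i\,\PP[\Theta_i\ge h\mid\pi]\le
\underbrace{Q-s(1-s)-s\sum_{e<l}q_eq_l\alpha_l\beta_e}_{A}
+\underbrace{s\sum_{e<l}q_eq_l\alpha_lg_e}_{B}.
\end{equation}

\paragraph{The term $A$.} Let $z=1-s$, so $0\le z\le Q$ by the union bound. By \eqref{eq:tele},
\[
\sum_{e<l}q_eq_l\alpha_l\beta_e=\sum_eq_e\beta_e(\alpha_{e+1}-s)=s\sum_eq_e(1-\beta_e)=s(Q-z).
\]
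Hence $A=Qz(2-z)-z^2(1-z)$, and
\[
Q^2-A=(Q-z)(Q-z+z^2)\ge0 .
\]

\paragraph{The term $B$.} Put $G_l=\sum_{e<l}q_eg_e$, so that $B=s\sum_lq_l\alpha_lG_l$. We have $G_1=0$. Since $g_e$ is nondecreasing in $e$, once $G_l$ is positive it stays positive. Let $l^*$ be the last index with $G_{l^*}\le0$.

For $l\le l^*$ we have $G_l\le0$ and $\alpha_l\ge\alpha_{l^*}$. For $l>l^*$ we have $G_l>0$ and $\alpha_l\le\alpha_{l^*}$. In both cases $\alpha_lG_l\le\alpha_{l^*}G_l$. So $B\le\gamma\sum_lq_lG_l$ with $\gamma=s\alpha_{l^*}$, and the lemma follows from \eqref{eq:two}.
\end{proof}

The next inequality is elementary. It bounds the right side by a quantity in which the order no longer appears.

\begin{lemma}\label{lem:quad}
Let $x_1,\dots,x_n>0$ have sum at most $1-\eps$, and let $q_1,\dots,q_n\ge0$. For every $\gamma\in[0,1]$,
\[
Q^2+\gamma\sum_{e<l}q_eq_lg_e\le(1-\eps/8)\,\Phi .
\]
\end{lemma}

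\begin{proof}
See Appendix~\ref{app:proofs}.
\end{proof}

\begin{lemma}\label{lem:tail}
For every buyer $i$ and item $j$, we have $\PP[\Theta_{ij}\ge N]\le2(1-\eps/8)^{(N-1)/2}$.
\end{lemma}

\begin{proof}
Write $q_k(h)$ and $\Phi(h)$ to show the level, and extend these definitions to $h=N$. For $h<N$, Lemma~\ref{lem:fixed} gives $q_k(h+1)=x_k\PP[\Theta_k\ge h]$. Since $q_k(h+1)\le q_k(h)$,
\[
\Phi(h+1)\le\sum_k\frac{q_k(h)\,q_k(h+1)}{x_k}
=\E_{\pi\sim\mu}\Big[\sum_kq_k(h)\,\PP[\Theta_k\ge h\mid\pi]\Big]
\le(1-\eps/8)\,\Phi(h).
\]
The last step applies Lemmas~\ref{lem:sum} and~\ref{lem:quad} to each order separately, using \eqref{eq:load}.

We have $\Phi(1)=\sum_kx_k\le1$. By Cauchy--Schwarz,
\[
\sum_kq_k(N)\le\sqrt{\Phi(N)}\le(1-\eps/8)^{(N-1)/2}.
\]
Finally, for any buyer $i$, the effective threshold is at most the largest of the scores $a_k,d_k$. A union bound over these two profiles proves the claim.
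\end{proof}

\section{Stochastic and Unknown Orders.}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:stochastic}]
Take $N=1+\lceil(16/\eps)\ln(2m/\eps)\rceil$. By Lemma~\ref{lem:tail} and a union bound over items, the probability that $\Theta_{ij}\ge N$ for some $j$ is at most
\[
2m\,e^{-\eps(N-1)/16}\le\eps .
\]
Lemma~\ref{lem:cover} and \eqref{eq:load} now give $\E[v_i(\ALG_i)]\ge(1-\eps)^2\LP_i/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Consider the following zero-sum game. The adversary chooses one of the $n!$ orders. The seller chooses a deterministic online algorithm, which sees the identities and valuations of the buyers as they arrive. The payoff is the expected welfare. Since the supports are finite, the seller has finitely many pure strategies.

Let $\mu$ be any mixed strategy of the adversary. For each $\eps$, Theorem~\ref{thm:stochastic} gives a randomized algorithm with payoff at least $(1-\eps)^2\LP/4$ against $\mu$. Some deterministic algorithm does at least as well. Letting $\eps\to0$ shows that the seller's best response to $\mu$ earns at least $\LP/4$.

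By the minimax theorem, the seller has a single mixed strategy that earns at least $\LP/4$ against every order.
\end{proof}

\section{Conclusion and future work.}\label{sec:conclusion}

The ratio $1/4$ for subadditive buyers can be attained without knowing who comes next. The proof rests on capping the follower's scores, which makes the tail of the scores contract in the norm $\big(\sum_iq_i^2/x_i\big)^{1/2}$ for all orders at once.

Three questions remain. The first is the optimal ratio; going above $1/4$ with this method would require covering a tentative bundle with fewer than four runs. The second is whether Theorem~\ref{thm:unknown} can be achieved in polynomial time with demand queries, as is possible up to $\eps$ for a known order \cite{KMRS26}. The third concerns adversaries who react to realized valuations or allocations. Our leader and follower runs share one order, and such an adversary need not allow this.

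\appendix
\section{Missing proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:quad}}

The left side is affine in $\gamma$, so it suffices to treat $\gamma=0$ and $\gamma=1$. For $\gamma=0$, Cauchy--Schwarz gives $Q^2\le\big(\sum_ix_i\big)\Phi\le(1-\eps)\Phi$.

For $\gamma=1$, append an index $n+1$ with $x_{n+1}=1-\sum_{i\le n}x_i\ge\eps$. Then $u_1=0$ and $u_{n+2}=1$. Define a symmetric matrix on $[n+1]$ by $K_{ee}=1$ and $K_{el}=1+g_e/2$ for $e<l$. All its entries are at least $1/2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:hs}
Q^2+\sum_{e<l\le n}q_eq_lg_e=\sum_{e,l\le n}q_eq_lK_{el}\le\Phi\cdot\Big(\sum_{e,l\le n}x_ex_lK_{el}^2\Big)^{1/2}.
\end{equation}

For $u\in[0,1]$,
\[
4\big(1+g(u)/2\big)^2=(1+3u-u^2)^2=1+6u+u\,(7u-6u^2+u^3)\le1+9u,
\]
because $7u-6u^2+u^3\le7u-5u^2\le49/20<3$. Thus $K_{el}^2-1\le\frac34(3u_e-1)$ for $e<l$, and
\[
\sum_{e,l\le n+1}x_ex_lK_{el}^2\le1+\frac32\sum_{e\le n+1}x_e(1-u_{e+1})(3u_e-1).
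\]

Let $\psi(u)=u(1-u)^2$. Expanding both sides verifies the identity
\[
x(1-u-x)(3u-1)=\psi(u)-\psi(u+x)-x^2(1-x).
\]
Apply it with $u=u_e$ and $x=x_e$, and sum over $e$. The result is at most $\psi(0)-\psi(1)=0$. Hence
\[
\sum_{e,l\le n+1}x_ex_lK_{el}^2\le1 .
\]

The pairs $(e,l)$ that involve the index $n+1$ have total weight $1-(1-x_{n+1})^2\ge\eps$, and each has $K_{el}^2\ge1/4$. Removing them leaves at most $1-\eps/4$. Since $\sqrt{1-\eps/4}\le1-\eps/8$, the claim follows from \eqref{eq:hs}. \qed

\end{document}
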